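\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hd}[1]{\par\medskip{\bf #1}}
\newcommand{\pf}{\par\smallskip{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Partial derivatives of a generic subspace of a vector space of forms: bounds independent of the type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. Let $V$ be a $t$-dimensional space of forms of degree $e$ in $r\ge3$ variables. Let $h_u$ and $H_u^{c,gen}$ be the dimensions of the spaces spanned in degree $u$ by the partial derivatives of $V$ and of a generic $c$-dimensional subspace of $V$. Equivalently, these are the $h$-vectors of a level algebra of type $t$ and of its generic level quotient of type $c$. Zanello bounded $H_u^{c,gen}$ from below by a combination of $h_u$ and $h_{e-u}$ whose coefficients tend to zero as $t$ grows. We prove a bound in which $t$ does not appear: there is an absolute constant $C$ such that, for $u\le e/2$,
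$$H_u^{c,gen}\ \ge\ \left(1+C\,c^{-1/(r-2)}\right)^{-(r-2)}h_u .$$
For every $r$ and $c$, this is false with any $C<1$. A corresponding bound holds for $u>e/2$, and is optimal up to a constant depending on $r$.

We also find the exact minimum of $H_u^{c,gen}$ for given $t$, $c$, $h_u$, $h_{e-u}$, whenever one of the last two numbers is at least $2t+2$. As an application, we determine the least next to last entry of a level $h$-vector whose codimension is large with respect to its type.

\medskip\noindent
Math.\ Subject Class.: 13E10 (Primary); 13D40, 13H10 (Secondary).\\
Key words and phrases: level algebra; $h$-vector; generic quotient; partial derivatives; initial ideal.

\section{Introduction and preliminary results}

Suppose we are given a vector space $V$ of forms of degree $e$, and keep only $c$ generic elements of it. How many independent partial derivatives do we lose in a given degree? The known estimates allow us to lose almost all of them when $\dim V$ is large. The main result of this paper says that, in the degrees up to $e/2$, the proportion lost is controlled by $c$ and the number of variables alone, and gives the rate at which it tends to zero as $c$ grows.

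We first fix the algebraic setting. Let $R=k[x_1,\dots,x_r]$, where $k$ is a field of characteristic zero (see Remark 2.17 for other infinite fields). The {\it $h$-vector} of a graded artinian algebra $A=R/I$ is $h=(h_0,\dots,h_e)$, where $h_u=\dim_kA_u$ and $e$, the {\it socle degree}, is the last degree in which $A$ is non-zero. The {\it codimension} of $A$ is $h_1\le r$. We call $A$ {\it level of type $t$} if its socle is $A_e$ and $h_e=t$, and {\it Gorenstein} if moreover $t=1$. Gorenstein $h$-vectors are symmetric.

\hd{Macaulay duality.} Let $R$ act on $S=k[y_1,\dots,y_r]$ by differentiation, written $f\circ F$. The level algebras of type $t$ and socle degree $e$ are the algebras $R/\Ann(V)$, where $V\subseteq S_e$ has dimension $t$, and then $h_u=\dim (R_{e-u}\circ V)$ (see [IK]). For $1\le c\le t$, let $H_u^{c,gen}$ be the maximum of $\dim(R_{e-u}\circ\langle F_1,\dots,F_c\rangle)$ over all $F_1,\dots,F_c\in V$. It is attained on a non-empty open subset of $V^c$, so $H^{c,gen}$ is the $h$-vector of the generic level quotient of type $c$ and socle degree $e$. From now on we write $H^c_u$ for $H_u^{c,gen}$, and put $H^0_u=0$.

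\medskip
The following bound is due to Iarrobino [Ia] for $t=2$ and to Zanello in general.

\hd{Theorem 1.1} ([Za], Theorem 2.9). {\it For $1\le c\le t-1$ and $1\le u\le e$,}
$$H^c_u\ge\frac{(t-c)h_{e-u}+(ct-1)h_u}{t^2-1}.$$

\hd{Remark 1.2.} When $h_u=h_{e-u}$, the bound is $\frac{c+1}{t+1}h_u$. The algebras that attain it in [Za], Example 2.11, have codimension at least $t+1$. In a fixed codimension the type can be arbitrarily large, and the guaranteed fraction of $h_u$ then tends to zero.

\medskip
Our main result removes the type altogether. Put
$$\sigma=\max\left\{1,\frac{u+1}{e-u+1}\right\},$$
so that $\sigma=1$ for $u\le e/2$.

\hd{Theorem 2.10 (Main Theorem).} {\it Let $r\ge3$ and $C=10^6$. For every level quotient of $R$, every $1\le c\le t$ and every $0\le u\le e$,}
$$H^c_u\ \ge\ \left(1+C\left(\frac{\sigma^{r-1}}{c}\right)^{1/(r-2)}\right)^{-(r-2)}h_u .$$

Only the value of $C$ can be improved. For $u\le e/2$, and for each $r$ and $c$, the inequality fails with any $C<1$ (Example 2.11). For each $c$ and each limiting ratio $u/(e-u)\ge1$, it fails once $C$ is below a positive constant depending only on $r$ (Example 2.12). We have not determined the best $C$. For $c=1$ the constants are much smaller: $H^1_u\ge 3^{1-r}h_u$ for $u\le e/2$, and $\sum H^1_u\ge2^{1-r}\sum h_u$, where $2^{1-r}$ is optimal (Theorem 2.4).

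When $t$ is small with respect to $r$, bounds involving $t$ remain the better ones. Theorem 2.13 gives the best such bound in terms of the data of Theorem 1.1, as soon as $\max\{h_u,h_{e-u}\}\ge2t+2$. It implies Theorem 1.1 in all cases, and its proof is independent of [Za]. The same method answers, in large codimension, the question raised in [Za] about the next to last entry of a level $h$-vector (Theorem 2.15).

The closest work to the Main Theorem comes from the theory of commuting matrices. Li, Luo, Song and Zeng [LLSZ] observed that the annihilator of a generic element of a faithful module has square zero. They combined this with an inequality for the colength of a product of ideals, obtained by passing to initial ideals and integrating along rays (compare de Fernex [dF]). Adapted to our setting, their argument gives $\sum h_u\le 2^r\sum H^1_u$. The function $(1+c^{-1/p})^{-p}$, and the truncated polynomial algebras behind Example 2.11, appear in the sequel [LSZ], on multiplication pairings of ungraded algebras.

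Those results concern total lengths, whereas we need to control a single degree, and level $h$-vectors need not be unimodal. The new steps are a comparison of distinct entries of a level $h$-vector (Corollary 2.5), a degree by degree substitute for integration along rays (Lemma 2.7), and an induction on $c$ that produces the exponent $1/(r-2)$ (Proposition 2.9).

We close this section with the standard facts we will use.

\hd{Lemma 1.3} (Flanders [Fl]). {\it Let $\phi$ have maximal rank in a vector space $\mathcal L$ of linear maps between two finite-dimensional spaces. Then $\psi(\ker\phi)\subseteq\im\phi$ for all $\psi\in\mathcal L$.}

\pf Otherwise $\phi+\lambda\psi$ has larger rank for all but finitely many $\lambda\in k$. \qed

\hd{Definition-Remark 1.4.} Throughout, $n=r-1$ and $s_j=\dim R_j=\binom{j+n}{n}$. Clearly
\begin{equation}\label{ratio}
\frac{s_j}{s_i}\le\left(\frac{j+1}{i+1}\right)^n\qquad(0\le i\le j).
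\end{equation}
For a homogeneous ideal $\fa$, put $d_\fa(j)=\dim(R/\fa)_j/s_j$.

These numbers can be read off P\'olya's urn. Choose a probability vector $\omega$ on $\{x_1,\dots,x_r\}$ uniformly at random, and then draw variables $\xi_1,\xi_2,\dots$ independently according to $\omega$. A product of $j$ of the draws equals a given monomial $x^a$ of degree $j$ with probability
$$\frac{j!}{a_1!\cdots a_r!}\cdot\frac{n!\,a_1!\cdots a_r!}{(j+n)!}=\frac1{s_j}.$$
Hence $d_\fa(j)$ is the probability that such a product lies outside the initial ideal of $\fa$, for any fixed monomial order.

\medskip
The next lemma is a weak form of Macaulay's growth theorem.

\hd{Lemma 1.5.} {\it If a graded $R$-module $N$ is generated by finitely many elements of degree $0$, then $\dim N_j/s_j$ is non-increasing in $j$.}

\pf For $N=R/\fa$ this is clear from the description of $d_\fa$ above. In general, adding the generators one at a time filters $N$ by such modules. \qed

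\section{The main result}

Let $A=R/I$ be level, with $I=\Ann(V)$, $V\subseteq S_e$ and $\dim V=t$. We will use the fact that $A$ is level in the following form:
\begin{equation}\label{level}
\text{if $f\in R_j$, $j+l\le e$ and $fR_l\subseteq I$, then $f\in I$.}
\end{equation}

\hd{Definition-Remark 2.1.} Fix a generic basis $F_1,\dots,F_t$ of $V$, so that $N_c=R\circ\langle F_1,\dots,F_c\rangle$ has dimension $H^c_u$ in degree $u$ for all $c$ and $u$. Put
$$J_c=\Ann(N_c),\qquad K_c=\{g\in R: g\circ F_c\in N_{c-1}\},$$
$$\Delta^c_u=H^c_u-H^{c-1}_u,\qquad \delta^c_u=h_u-H^c_u.$$
As in [GHMS], Lemma 2.8, the module $N_c/N_{c-1}$ is cyclic, and $\dim(R/K_c)_j=\Delta^c_{e-j}$. Applying Lemma 1.5 to $A$, $N_c$ and $N_t/N_c$, we get, for $0\le i\le j\le e$,
\begin{equation}\label{mac}
h_j\le\frac{s_j}{s_i}\,h_i,\qquad H^c_i\le\frac{s_{e-i}}{s_{e-j}}\,H^c_j,\qquad \delta^c_i\le\frac{s_{e-i}}{s_{e-j}}\,\delta^c_j .
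\end{equation}

Part iii) of the next lemma is [Ia], Theorem 2.2, for a generic pencil. Part ii) with $c=1$ is the graded form of the observation of [LLSZ] recalled above.

\hd{Lemma 2.2.} {\it i) $\Delta^1_u\ge\Delta^2_u\ge\dots\ge\Delta^t_u$. In particular, $\Delta^c_u\le H^c_u/c$.

ii) $J_cK_c\subseteq I$. In particular, $J_1^2\subseteq I$.

iii) If $t\ge2$, then $\Delta^2_u+\Delta^2_{e-u}\le H^1_u$.}

\pf i) The module $N_{c+1}/N_c$ is a quotient of $(N_{c-1}+R\circ F_{c+1})/N_{c-1}$, which has dimension at most $H^c_u-H^{c-1}_u$ in degree $u$.

ii) Each $(G_1,\dots,G_c)\in V^c$ defines a map $R_j^c\to S_{e-j}$, $(g_i)\mapsto\sum g_i\circ G_i$. These maps form a vector space, in which the map $\phi$ defined by $(F_1,\dots,F_c)$ has maximal rank. Any $g\in(K_c)_j$ is the last component of an element of $\ker\phi$. Applying Lemma 1.3 with $\psi$ defined by $(0,\dots,0,G)$ gives $g\circ G\in N_c$ for all $G\in V$. Thus $J_cK_c$ annihilates $V$. Finally, $K_1=J_1$.

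iii) Let $\phi_i:R_{e-u}\to S_u$ be the map $g\mapsto g\circ F_i$. By Lemma 1.3, $\phi_2(\ker\phi_1)\subseteq\im\phi_1\cap\im\phi_2$. The first space has dimension $\Delta^2_{e-u}$, and the second has dimension at most $H^1_u-\Delta^2_u$. \qed

We begin with the generic Gorenstein quotient. The reduction to strongly stable ideals in the next proof is the one used by Vill [Vi] for squares of spaces of forms.

\hd{Lemma 2.3.} {\it For every homogeneous ideal $\fa$ and every $w\ge0$,}
$$\dim(R/\fa^2)_w\le2^n\dim(R/\fa)_{\lfloor w/2\rfloor}.$$

\pf We have $\operatorname{in}(\fa)^2\subseteq\operatorname{in}(\fa^2)$, so we may replace $\fa$ by its generic initial ideal. In characteristic zero, this is a monomial ideal that is closed under replacing a factor $x_r$ by any other variable ([Ei], Theorems 15.20 and 15.23).

Let $j=\lfloor w/2\rfloor$, and let $x^a\notin\fa^2$ have degree $w$. Put $\nu=\prod_{i<r}x_i^{\lfloor a_i/2\rfloor}$ and $l=j-\deg\nu\ge0$. We can write $x^a=(\nu\mu)(\nu\mu')$, where $\mu,\mu'$ are monomials of degree at least $l$. If $\nu x_r^l$ belonged to $\fa$, so would both factors. Hence $x^a\mapsto\nu x_r^l$ takes values among the monomials of degree $j$ outside $\fa$. This map is at most $2^n$-to-one, since $x^a$ is determined by $\nu$ and the parities of $a_1,\dots,a_n$. \qed

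\hd{Theorem 2.4.} {\it For $0\le u\le e$ we have:

i) $h_u\le2^{r-1}H^1_{\lfloor u/2\rfloor}$;

ii) $\sum_jh_j\le2^{r-1}\sum_jH^1_j$;

iii) $h_u\le\left(2+\frac{u+1}{e-u+1}\right)^{r-1}H^1_u$. In particular, $H^1_u\ge3^{1-r}h_u$ for $u\le e/2$.

\noindent The constant $2^{r-1}$ in i) and ii) is optimal for every $r$.}

\pf Part i) follows from $J_1^2\subseteq I$ and Lemma 2.3. Summing over $u$ gives ii), because $\sum_{u=0}^eH^1_{\lfloor u/2\rfloor}=\sum_jH^1_j$ by the symmetry of $H^1$. By (\ref{ratio}) and (\ref{mac}),
$$H^1_{\lfloor u/2\rfloor}\le\left(1+\frac{\lceil u/2\rceil}{e-u+1}\right)^nH^1_u,$$
so iii) also follows from i). For the last claim take $V=S_e$, for which $h_j=s_j$ and $H^1_j\le\min\{s_j,s_{e-j}\}$, and let $u=e\to\infty$. \qed

Hibi [Hi] proved that monomial level algebras satisfy $h_j\le h_{j'}$ when $j\le j'$ and $j+j'\le e$. This is false for arbitrary level algebras, but it holds up to a constant.

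\hd{Corollary 2.5.} {\it If $j\le j'$ and $j+j'\le e$, then $h_j\le3^nh_{j'}$.}

\pf A truncation of a level algebra is level, so we may assume that $e=j+j'$. Then $h_j\le3^nH^1_j=3^nH^1_{j'}\le3^nh_{j'}$. \qed

We now turn to arbitrary $c$. The algebra $R/K_c$ need not be level, so we enlarge $K_c$ in order to apply Corollary 2.5.

\hd{Lemma 2.6.} {\it Let $w\le e$, let $\fb$ be the ideal generated by the forms of $J_c$ of degree at most $w$, and let $\fq=I:\fb$. If $j\le j'$ and $j+j'\le e-w$, then}
$$\dim(R/\fq)_j\le3^n\Delta^c_{e-j'}.$$

\pf Let $V'=(J_c)_w\circ V\subseteq S_{e-w}$. Clearly $\fq\subseteq\Ann(V')$. Conversely, let $g\in\Ann(V')$ have degree at most $e-w$, and let $f\in J_c$ have degree $i\le w$. Then $gfR_{w-i}\subseteq I$, so $gf\in I$ by (\ref{level}). Hence $\fq$ and $\Ann(V')$ agree in degrees up to $e-w$.

If $V'=0$, there is nothing to prove. Otherwise $R/\Ann(V')$ is level of socle degree $e-w$, and Corollary 2.5 gives $\dim(R/\fq)_j\le3^n\dim(R/\fq)_{j'}$. We conclude since $K_c\subseteq\fq$, by Lemma 2.2, ii). \qed

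\hd{Lemma 2.7.} {\it Let $\fa,\fb,\fq$ be homogeneous ideals with $\fb\fq\subseteq\fa$. For all integers $i,j,u,L\ge0$:

i) $d_\fa(i+j)\le d_\fb(i)+d_\fq(j)$;

ii) $\displaystyle\sum_{w=u}^{u+L}\big(d_\fa(w)-d_\fb(w)\big)\le\sum_{j=0}^L\min\{d_\fa(u),d_\fq(j)\}$.}

\pf Passing to initial ideals preserves the hypothesis, so assume that the three ideals are monomial. We use the random variables of Definition-Remark 1.4.

i) If $\xi_1\cdots\xi_{i+j}\notin\fa$, then $\xi_1\cdots\xi_i\notin\fb$ or $\xi_{i+1}\cdots\xi_{i+j}\notin\fq$.

ii) The left-hand side is at most the expected number of $w\in[u,u+L]$ for which $\xi_1\cdots\xi_w$ lies in $\fb$ but not in $\fa$. Let $\tau$ be the least $w\ge u$ with $\xi_1\cdots\xi_w\in\fb$, or $\infty$ if there is none. Every $w$ that we count has the form $\tau+j$ with $0\le j\le L$. So the left-hand side is at most $\sum_{j=0}^L\Pr(E_j)$, where $E_j$ is the event that $\tau<\infty$ and $\xi_1\cdots\xi_{\tau+j}\notin\fa$.

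On $E_j$ we have $\xi_1\cdots\xi_u\notin\fa$, whence $\Pr(E_j)\le d_\fa(u)$. On $E_j$ we also have $\xi_{\tau+1}\cdots\xi_{\tau+j}\notin\fq$. Given $\omega$, the event $\tau=l$ is independent of the draws after the $l$-th. Summing over $l$ and averaging over $\omega$, we get $\Pr(E_j)\le d_\fq(j)$. \qed

For given $u$ and $c$, we will write
$$v=e-u,\qquad m=\min\{u,v\}+1,\qquad\kappa=\sigma^n/c,$$
so that $\sigma=(u+1)/m$. The two parts of Lemma 2.7 give two estimates. The first is the one we need when $c$ is not too large.

\hd{Proposition 2.8.} {\it For every real number $0<\varepsilon<1$,}
$$h_u\le\left(\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^n+\left(\frac3\varepsilon\right)^n\kappa\right)H^c_u .$$

\pf Let $j=\lfloor\varepsilon m\rfloor\le\min\{u,v\}$ and $i=u-j$. Lemma 2.6, with $w=i$ and $j'=v$, gives $\dim(R/\fq)_j\le3^n\Delta^c_u\le3^nH^c_u/c$. Hence, by Lemma 2.7, i) with $\fa=I$,
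$$h_u\le\frac{s_u}{s_i}\,H^c_i+\frac{s_u}{s_j}\cdot\frac{3^nH^c_u}{c}.$$
Since $j\le\varepsilon m<j+1$, formulas (\ref{ratio}) and (\ref{mac}) give
$$\frac{s_u}{s_i}\le(1-\varepsilon)^{-n},\qquad H^c_i\le(1+\varepsilon)^nH^c_u,\qquad\frac{s_u}{s_j}\le\left(\frac\sigma\varepsilon\right)^n,$$
and the result follows. \qed

The second estimate gives the right rate of convergence as $c$ grows.

\hd{Proposition 2.9.} {\it Let $n\ge2$ and $B=48n\,(1440n)^{1/(n-1)}$. Then}
$$\delta^c_u\le B\,\kappa^{1/(n-1)}h_u .$$

\pf Put $L=\lfloor m/(4n)\rfloor$ and $u'=u+2L$. Since $L\le m/8$, we have $3L\le\min\{u,v\}$.

{\it Claim.}
\begin{equation}\label{iso}
\delta^c_u\le48n\,\sigma\,h_u^{1-1/n}\,(\Delta^c_{u'})^{1/n}.
\end{equation}

{\it Proof of claim.} Apply Lemma 2.6 with $w=u+L$ and $j'=v-2L$. It gives $\dim(R/\fq)_j\le q$ for all $j\le L$, where $q=3^n\Delta^c_{u'}$. Now apply Lemma 2.7, ii) with $\fa=I$, multiply by $s_u$, and use (\ref{ratio}):
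\begin{align*}
\sum_{w=u}^{u+L}\frac{s_u}{s_w}\,\delta^c_w
&\le\sum_{j=0}^L\min\left\{h_u,\ q\left(\frac{u+1}{j+1}\right)^n\right\}
\le\int_0^\infty\min\left\{h_u,\ q\left(\frac{u+1}{\zeta}\right)^n\right\}d\zeta\\
&=\frac n{n-1}\,(u+1)\,h_u^{1-1/n}q^{1/n}\le6(u+1)\,h_u^{1-1/n}(\Delta^c_{u'})^{1/n}.
\end{align*}
By (\ref{ratio}) and (\ref{mac}), each term of the first sum is at least
$$\frac{s_u}{s_w}\cdot\frac{s_{e-w}}{s_v}\,\delta^c_u\ge\left(1-\frac1{4n}\right)^{2n}\delta^c_u\ge\frac12\,\delta^c_u .$$
There are $L+1\ge m/(4n)$ terms, and the claim follows.

We now prove the proposition by induction on $c$, for all $u$ at once. For $c=1$ it is trivial, since $B\ge1$ and $\kappa\ge1$. Let $c\ge2$ and $c'=\lfloor c/2\rfloor\ge c/3$. By Lemma 2.2, i),
$$\Delta^c_{u'}\le\frac{H^c_{u'}-H^{c'}_{u'}}{c-c'}\le\frac2c\,\delta^{c'}_{u'}.$$
Denote by $m'$ and $\kappa'$ the values of $m$ and $\kappa$ for the pair $(u',c')$. We have $u'+1\le(1+\frac1{2n})(u+1)$ and $m'\ge(1-\frac1{2n})m$. Also, $(1+\frac1{2n})^n\le\frac53$ and $(1-\frac1{2n})^n\ge\frac9{16}$. It follows that $h_{u'}\le\frac53h_u$ and $\kappa'\le9\kappa$. The induction hypothesis then gives
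$$\Delta^c_{u'}\le\frac{30B}{c}\,\kappa^{1/(n-1)}h_u .$$
Substituting this in (\ref{iso}), and using $\sigma c^{-1/n}=\kappa^{1/n}$, we obtain
$$\delta^c_u\le48n\,(30B)^{1/n}\kappa^{1/(n-1)}h_u.$$
This is the desired inequality, because $B^{n-1}=30(48n)^n$. \qed

We can now combine the two estimates.

\hd{Theorem 2.10 (Main Theorem).} {\it Let $r\ge3$ and $C=10^6$. For every level quotient of $R$, every $1\le c\le t$ and every $0\le u\le e$,}
$$H^c_u\ \ge\ \left(1+C\left(\frac{\sigma^{r-1}}{c}\right)^{1/(r-2)}\right)^{-(r-2)}h_u .$$

\pf Put $p=r-2$, $z=\kappa^{1/p}$ and $Q=h_u/H^c_u$. We must show that $Q\le(1+Cz)^p$. Notice that $n=p+1\le2p$ and $B\le48n\cdot2880\le3\cdot10^5p$.

If $Bz\le1/2$, then Proposition 2.9 gives
$$Q\le(1-Bz)^{-1}\le1+2Bz\le1+pCz\le(1+Cz)^p.$$

If $z\ge10^{-5}$, then Proposition 2.8 with $\varepsilon=1/2$ gives
$$Q\le3^n+6^nz^p\le(9+36z)^p\le(1+Cz)^p.$$

In the remaining case, $1/(2B)<z<10^{-5}$. Use Proposition 2.8 with $\varepsilon=5\cdot10^4z<1/2$. Its two terms satisfy
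$$\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^n\le(1+4\varepsilon)^{2p}\le(1+16\varepsilon)^p=(1+8\cdot10^5z)^p,$$
$$\left(\frac3\varepsilon\right)^nz^p=\frac{(6\cdot10^{-5})^n}{z}\le(6\cdot10^{-5})^n\,4B^2z\le1296\,z .$$
Their sum is at most $(1+Cz)^p$. \qed

The next two examples show that the form of this bound cannot be improved. We keep the notation $p=r-2\ge1$.

\hd{Example 2.11.} Let $l\le u\le e/2$, and let $V=y_r^{e-l}\cdot k[y_1,\dots,y_{r-1}]_l$. Grade the derivatives by their degree $j$ in $y_1,\dots,y_{r-1}$, and put $s'_j=\binom{j+p}{p}$. Then
$$h_u=\sum_{j=0}^ls'_j,\qquad H^c_u\le\sum_{j=0}^l\min\{s'_j,\ c\,s'_{l-j}\}.$$
Let $\theta=(1+c^{-1/p})^{-1}$, so that $\theta^p=c(1-\theta)^p$. As $l\to\infty$, the ratio of the second sum to the first tends to
$$n\int_0^1\min\{\zeta^p,c(1-\zeta)^p\}\,d\zeta=\theta^n+c(1-\theta)^n=\theta^p=\left(1+c^{-1/(r-2)}\right)^{-(r-2)}.$$
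Thus, for every $r\ge3$ and every $c$, the Main Theorem is false with any $C<1$.

\hd{Example 2.12.} Fix $c$ and a rational number $\lambda\ge1$. Let $u=\lambda v$ with $v\to\infty$, so that $\kappa^{1/p}$ tends to $z=(\lambda^n/c)^{1/p}$. We exhibit spaces $V$ for which $\liminf h_u/H^c_u\ge(1+C'z)^p$, where $C'>0$ depends only on $r$.

If $z^p\ge2$, take $V=S_e$. Then $h_u/H^c_u\ge s_u/(cs_v)\to z^p$, and $z\ge1+(1-2^{-1/p})z$.

Suppose that $z^p<2$. Let $\Lambda$ be the set of all $\mu\in(3v\mathbb N)^n$ with $|\mu|\le u-v$; it has at least $(\lambda/4)^n/n!$ elements. Let $V$ be spanned by the monomials of degree $e$ whose exponent in $y_1,\dots,y_n$ is $\mu+\nu$, with $\mu\in\Lambda$, $\nu\in\mathbb N^n$ and $|\nu|=v$. For $j\le v/2$, let $T$ be the set of monomials of degree $u$ with exponent $\mu+\nu$ in $y_1,\dots,y_n$, where now $v-j\le|\nu|\le v$. Then $T\subseteq R_v\circ V$, and $|T|\ge\gamma u^nj/v$ for some $\gamma=\gamma(r)>0$.

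The points of $\Lambda$ are $3v$ apart. Hence, for $F\in V$ and $|b|=v$, the derivative $x^b\circ F$ can involve a monomial of $T$ only if $b_1+\dots+b_n\le j$. There are $s_j$ such $b$. Projecting onto the span of $T$, we get $\delta^c_u\ge|T|-cs_j$.

Take $j=\lfloor\eta zv\rfloor$, with $0<\eta\le1/4$. Then $cs_j\sim\eta^pu^nj/(n!\,v)$. Choose $\eta$ small in terms of $r$. Since $h_u\le s_u$, we obtain $\delta^c_u\ge\gamma'zh_u$ for all large $v$, with $\gamma'=\gamma'(r)>0$. Therefore $h_u/H^c_u\ge1+\gamma'z$, which suffices because $z<2$.

\medskip
We now return to the data used in Theorem 1.1, with no restriction on the codimension.

\hd{Theorem 2.13.} {\it Let $t\ge2$, $a=h_u$ and $b=h_{e-u}$. Let $\rho$ be the least positive integer such that
\begin{equation}\label{rho}
\left\lceil\frac{a-\rho}{t-1}\right\rceil+\left\lceil\frac{b-\rho}{t-1}\right\rceil\le\rho,
\end{equation}
and write $a-\rho=(t-1)q+d$, with $0\le d<t-1$. Then, for $1\le c\le t$,
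\begin{equation}\label{exact}
H^c_u\ge\rho+(c-1)q+\min\{c-1,d\}.
\end{equation}
Conversely, let $a,b$ be integers with $2t+2\le\max\{a,b\}\le t\min\{a,b\}$. Then there are a level algebra of type $t$ and a degree $u$ such that $h_u=a$, $h_{e-u}=b$, and (\ref{exact}) is an equality for all $c$.}

\pf By Lemma 2.2, i), we have $(t-1)\Delta^2_u\ge a-H^1_u$ and $(t-1)\Delta^2_{e-u}\ge b-H^1_u$. So Lemma 2.2, iii) shows that $H^1_u$ satisfies (\ref{rho}), whence $H^1_u\ge\rho$. Suppose that (\ref{exact}) fails. Then $c\ge2$ and $\Delta^2_u+\dots+\Delta^c_u<(c-1)(q+1)$, so $\Delta^c_u\le q$. Hence
$$a\le H^c_u+(t-c)q<\rho+(t-1)q+d=a,$$
a contradiction. The converse is proved in Example 2.14. \qed

The condition $\max\{a,b\}\le t\min\{a,b\}$ holds for every level algebra, since $h_u\le tH^1_u\le th_{e-u}$. Also, (\ref{rho}) forces $\rho\ge(a+b)/(t+1)$, and the right-hand side of (\ref{exact}) is at least $((t-c)\rho+(c-1)a)/(t-1)$. Together, these two facts give Theorem 1.1. The gain is more than rounding up: for $t=10$, $c=5$ and $a=b=28$, Theorem 1.1 gives $16$, while the true minimum is $18$.

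\hd{Example 2.14.} Let $\alpha_2\ge\dots\ge\alpha_t\ge0$, $\beta_2\ge\dots\ge\beta_t\ge2$ and $\rho\ge\alpha_2+\beta_2$ be integers. We construct a level algebra of type $t$ such that, for all $c$,
\begin{equation}\label{real}
H^c_1=\rho+\alpha_2+\dots+\alpha_c,\qquad H^c_{e-1}=\rho+\beta_2+\dots+\beta_c .
\end{equation}
The forms are a variation on those of [Za], Example 2.11. Put $p_1=\alpha_2$ and $q_1=\rho-\alpha_2-2$. For $j\ge2$, put $p_j=\alpha_j$ and $q_j=\beta_j-2$. Both sequences are non-negative and non-increasing. Using variables $X,Y,Y_{j,l},Z_l$, let $V$ be spanned by
$$G_j=M_j+\sum_{l=1}^{p_j}Y_{j,l}\,P_l+\sum_{l=1}^{q_j}Z_l\,Q_{j,l}\qquad(1\le j\le t).$$
Here the $M_j$ are monomials of degree $e$ in $X,Y$, and the $P_l$ and $Q_{j,l}$ are monomials of degree $e-1$ in $X,Y$. For large $e$ we can choose them so that the $P_l$, $Q_{j,l}$, $\partial M_j/\partial X$ and $\partial M_j/\partial Y$ are linearly independent.

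Take $c$ elements of $V$. Their derivatives of degree one lie in the span of $X$, $Y$, the $Z_l$ and, for each $l$, at most $\min\{c,\#\{j:p_j\ge l\}\}$ combinations of the $Y_{j,l}$. This gives at most $2+q_1+p_1+\dots+p_c$ dimensions. In the same way, their first derivatives span at most $p_1+2c+q_1+\dots+q_c$ dimensions. Both bounds are attained by $G_1,\dots,G_c$, and (\ref{real}) follows.

Now let $a\le b\le ta$ and $b\ge2t+2$, and define $\rho$ by (\ref{rho}). Both $a$ and $b-2(t-1)$ satisfy (\ref{rho}) in place of $\rho$, so $\rho$ is at most either of them. Split $a-\rho$ and $b-\rho$ into $t-1$ parts $\alpha_j$ and $\beta_j$, as evenly as possible. Then $\beta_t\ge2$, and (\ref{rho}) says that $\alpha_2+\beta_2\le\rho$. By (\ref{real}), equality holds in (\ref{exact}) both for $u=1$ and for $u=e-1$. This covers the pairs $(a,b)$ and $(b,a)$, and completes the proof of Theorem 2.13.

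\medskip
Zanello proved that $h_{e-1}\ge h_1$ when $h_1\le7$ ([Za], Theorem 2.14; see [Za2] for type 2), and asked for a sharp lower bound on $h_{e-1}$ in terms of the codimension and the type. The next theorem contains his result, and answers the question in large codimension.

\hd{Theorem 2.15.} {\it Every level $h$-vector $(1,r,\dots,h_{e-1},t)$ with $e\ge2$ and $t\ge2$ satisfies
$$h_{e-1}\ge\min_{1\le l\le t}\left(\left\lceil\frac{r-2}l\right\rceil+2l\right).$$
If $r\ge2t(t-1)+2$, then the least possible value of $h_{e-1}$, over all $e\ge2$, is exactly $\lceil(r-2)/t\rceil+2t$.}

\pf Put $\rho=H^1_1$, $\alpha_c=\Delta^c_1$ and $\beta_c=\Delta^c_{e-1}$. The algebra $R/K_c$ has dimension $\beta_c$ in degree $1$ and $\alpha_c$ in degree $e-1$. Hence $\beta_c\le1$ implies $\alpha_c\le\beta_c$. Let $l\ge1$ be such that the indices $c\ge2$ with $\beta_c\ge2$ are $2,\dots,l$. For those indices, $\alpha_c\le\rho-2$ by Lemma 2.2. Setting $z=\sum_{c>l}\beta_c$, we obtain
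$$r-2\le l(\rho-2)+z\le l(\rho-2+z),\qquad h_{e-1}\ge(\rho-2+z)+2l .$$
This proves the inequality.

If $r-2\ge2t(t-1)$, the minimum occurs at $l=t$. It is attained in Example 2.14: take $\rho=2+\lceil(r-2)/t\rceil$, all $\beta_j=2$, and $\alpha_j\le\rho-2$ with sum $r-\rho$. \qed

\hd{Remark 2.16.} We have made no attempt to optimize the constant $10^6$, and we do not know whether the Main Theorem holds with $C=1$. In particular, the least $\Gamma(r)$ such that $h_u\le\Gamma(r)H^1_u$ for all $u\le e/2$ remains undetermined. Example 2.11 and Theorem 2.4 give $2^{r-2}\le\Gamma(r)\le3^{r-1}$.

\hd{Remark 2.17.} All the results hold over any infinite field, with divided powers and contraction in place of differentiation ([IK], Appendix A). Only Lemma 2.3 needs a comment. One first replaces $\fa$ by an initial ideal. For a monomial ideal the statement does not depend on the field, so it follows from the case of characteristic zero.

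\section*{References}

\noindent[dF] T. de Fernex: {\it Colength of a product of ideals}, appendix to J. Koll\'ar and A. N\'emethi, {\it Durfee's conjecture on the signature of smoothings of surface singularities}, arXiv:1411.1039.

\noindent[Ei] D. Eisenbud: {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer (1995).

\noindent[Fl] H. Flanders: {\it On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\noindent[GHMS] A.V. Geramita, T. Harima, J. Migliore and Y.S. Shin: {\it The Hilbert Function of a Level Algebra}, Mem. Amer. Math. Soc. 186 (2007), No. 872.

\noindent[Hi] T. Hibi: {\it What can be said about pure $O$-sequences?}, J. Combin. Theory Ser. A 50 (1989), 319--322.

\noindent[Ia] A. Iarrobino: {\it Hilbert functions of Gorenstein algebras associated to a pencil of forms}, arXiv:math/0412361.

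\noindent[IK] A. Iarrobino and V. Kanev: {\it Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer (1999).

\noindent[LLSZ] J. Li, C. Luo, X. Song and Y. Zeng: {\it Linear bounds and sharp exponential growth for commuting matrix algebra}, arXiv:2611.08135.

\noindent[LSZ] C. Luo, X. Song and Y. Zeng: {\it Linear bound for commuting matrix algebra II}, arXiv:2611.11550.

\noindent[Vi] J. Vill: {\it Dimensions of faces of Gram spectrahedra}, arXiv:2008.10315.

\noindent[Za] F. Zanello: {\it Partial derivatives of a generic subspace of a vector space of forms: quotients of level algebras of arbitrary type}, arXiv:math/0502466.

\noindent[Za2] F. Zanello: {\it Level algebras of type 2}, arXiv:math/0411228.

\end{document}
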